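\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Ss}{\mathbb S}
\newcommand{\Tt}{\mathbb T}
\newcommand{\G}{\mathcal G}
\renewcommand{\d}{\mathrm d}
\newcommand{\s}{\mathbf s}
\renewcommand{\t}{\mathbf t}
\newcommand{\m}{\mathbf m}
\newcommand{\inv}{\mathbf i}
\newcommand{\cyc}{\mathbf a}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\eps}{\varepsilon}
\renewcommand{\gg}{\mathfrak g}
\newcommand{\tto}{\rightrightarrows}
\newcommand{\der}[1]{\overrightarrow{#1}}
\DeclareMathOperator{\pr}{pr}
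\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Cosymplectic groupoids and mapping tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every cosymplectic groupoid is the mapping torus of a countable group acting on a symplectic groupoid. A compact one becomes an ordinary symplectic mapping torus after an arbitrarily small change of its 1-form, and is therefore regular. For proper groupoids we find the exact obstruction to being a mapping torus, and we show that it occurs. We also determine which proper oversymplectic groupoids and Poisson groupoids of corank 1 are cosymplectic.
\end{abstract}

\maketitle

\section{Introduction}

Let $\G\tto M$ be a Lie groupoid over a connected manifold of dimension $n$. A closed multiplicative 2-form $\omega$ and a closed multiplicative 1-form $\al$ make $\G$ a \emph{cosymplectic groupoid} if $\al\wedge\omega^n$ is a volume form. Then $\G$ carries a multiplicative Poisson structure $\pi_\G$ with symplectic foliation $\ker\al$, the base carries a Poisson structure $\pi_M$, and $\ker\omega$ is spanned by the bi-invariant Reeb vector field $E$. These groupoids were introduced in \cite{DW}, and their reductions and actions are studied in \cite{LM,Yo}.

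The known structure theory is due to Fernandes and Iglesias Ponte \cite{FI}. Each of their four main global results carries an additional hypothesis:
\begin{itemize}
\item \emph{if the orbit space of $E$ is smooth}, $\G$ is a central extension of a symplectic groupoid \cite[Thm.~1.1]{FI};
\item \emph{if the symplectic leaf through the units is embedded}, a proper, source connected $\G$ is a symplectic mapping torus \cite[Thm.~1.3]{FI};
\item \emph{if its leafwise symplectic form has a multiplicative extension}, an orientable proper Poisson groupoid of corank 1 and dimension $2n+1$ is homotopic, on its universal cover, to a cosymplectic groupoid \cite[Thm.~1.7]{FI};
\item \emph{if $\ker\omega$ is a simple foliation}, an orientable proper oversymplectic groupoid of corank 1 is cosymplectic exactly when its multiplicative Chern class vanishes \cite[Thm.~1.8]{FI}.
\end{itemize}
In this paper we determine what is true without these hypotheses.

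Our first result holds for all cosymplectic groupoids. Let $(\Sigma,\omega_\Sigma)$ be a symplectic groupoid, and let a countable subgroup $P\subset\RR$ act on it through central Lagrangian bisections $b_p$. Under a discreteness condition we call $(\Sigma,P,b)$ a \emph{monodromy triple} (Definition \ref{def:triple}). The forms $(\omega_\Sigma,\d r)$ then make
\[ \Sigma\times_P\RR:=(\Sigma\times\RR)/P,\qquad p\cdot(g,r)=(b_p\,g,\,r-p), \]
a cosymplectic groupoid. The \emph{symplectic mapping tori} of \cite{FI} are the case where $P$ is infinite cyclic, and we reserve the name for that case.

\begin{thm}\label{thm:structure}
Every cosymplectic groupoid $\G$ is isomorphic to $\Sigma\times_P\RR$ for some monodromy triple. If $\G$ is source connected, there is exactly one such triple with $\Sigma$ connected, up to isomorphism. Moreover:
\begin{enumerate}[(i)]
\item $\Sigma$ is embedded in $\G$ if and only if $P$ is cyclic;
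\item the orbit space of the Reeb vector field is $\Sigma/P$, and it is smooth if and only if the units of $\Sigma$ have a neighborhood in which every arrow of the form $b_p(x)$ is a unit.
\end{enumerate}
\end{thm}

This contains the first two results listed above. It also raises the question of whether, for a proper groupoid, a dense $P$ can be traded for a cyclic one. For compact groupoids we obtain the following multiplicative version of the theorems of Tischler \cite{Ti} and Li \cite{Li}. Nothing is assumed about the leaves or the source fibers.

\begin{thm}\label{thm:compact}
Let $(\G,\omega,\al)$ be a compact cosymplectic groupoid. There are 1-forms $\al'$, arbitrarily $C^\infty$-close to $\al$, such that $(\G,\omega,\al')$ is the symplectic mapping torus of a compact symplectic groupoid. The segment from $(\omega,\al)$ to $(\omega,\al')$ consists of multiplicative cosymplectic structures inducing $\pi_M$.
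\end{thm}

A Poisson manifold is of \emph{compact type} if it is integrated by a compact, source connected, symplectic groupoid. Crainic, Fernandes and Mart\'inez Torres \cite{CFM} proved that such manifolds are regular. Theorem \ref{thm:compact} carries this over to the cosymplectic setting.

\begin{cor}\label{cor:regular}
A Poisson manifold is the base of a compact cosymplectic groupoid if and only if it is of compact type. In particular, all orbits of a compact cosymplectic groupoid have the same dimension.
\end{cor}

Theorem \ref{thm:compact} does not extend to proper groupoids, even if $\omega$ is allowed to change. Neither a compact orbit space nor a proper source map is enough.

\begin{thm}\label{thm:sharp}
There exist proper, source connected, cosymplectic groupoids $\G_1$ and $\G_2$ such that:
\begin{enumerate}[(i)]
\item $\G_1$ is transitive and is not isomorphic, even as a Lie groupoid, to a symplectic mapping torus;
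\item $\G_2$ has a proper source map, and no multiplicative cosymplectic structure on $\G_2$ with the same base Poisson structure makes it a symplectic mapping torus.
\end{enumerate}
\end{thm}

The obstruction is best stated for an \emph{oversymplectic groupoid of corank 1} \cite{BCWZ}, that is, a groupoid of dimension $2n+1$ with a closed multiplicative 2-form $\omega$ of rank $2n$ at the units. For it to be cosymplectic, $\ker\omega$ must be spanned by a bi-invariant vector field $E$. This is automatic when $\G$ is proper, orientable and source connected. In Section \ref{sec:proper} we attach to a proper $\G$ a homology group $H_\G$, and to $E$ a map $\cyc:M\to H_\G\otimes\RR$ whose values are asymptotic cycles in the sense of Schwartzman \cite{Sc}.

\begin{thm}\label{thm:criterion}
Let $(\G,\omega)$ be a proper oversymplectic groupoid of corank 1, with $\ker\omega$ spanned by a bi-invariant vector field.
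\begin{enumerate}[(i)]
\item Some $\al$ makes $(\G,\omega,\al)$ a cosymplectic groupoid if and only if some element of $\Hom(H_\G,\RR)$ is positive on $\cyc(M)$.
\item Some $\al$ makes it a symplectic mapping torus if and only if some element of $\Hom(H_\G,\Zz)$ is positive on $\cyc(M)$.
\item If $\G$ is compact, both conditions hold if and only if $0$ is not in the convex hull of $\cyc(M)$.
\item If $\G$ is source connected, the condition in (i) holds as soon as $\be\wedge\omega^n$ is a volume form for some closed 1-form $\be$, multiplicative or not.
\end{enumerate}
\end{thm}

When $\ker\omega$ is simple and $\G$ is source connected, (iv) shows that the multiplicative Chern class of \cite{FI} vanishes if and only if the ordinary real Chern class of the circle bundle $\G\to\G/\ker\omega$ does.

Finally, for Poisson groupoids, we show that the existence of a multiplicative extension is decided by the dimension of a single orbit.

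\begin{thm}\label{thm:parity}
Let $(\G,\pi_\G)$ be an orientable, proper, source connected Poisson groupoid of corank 1 and dimension $2n+1$. The dimensions of its orbits all have the same parity, and the following are equivalent:
\begin{enumerate}[(i)]
\item some orbit has even dimension;
\item the leafwise symplectic form extends to a multiplicative 2-form;
\item on the source 1-connected cover $\widetilde\G$, the lift of $\pi_\G$ is joined to the Poisson structure of a cosymplectic groupoid by a path of multiplicative Poisson structures of corank 1 inducing $\pi_M$.
\end{enumerate}
\end{thm}

The implication (ii)$\Rightarrow$(iii) is \cite[Thm.~1.7]{FI}. We give compact examples showing that odd orbits occur and that the cover in (iii) cannot be dropped. We also decide when neither a cover nor a homotopy is needed.

\begin{thm}\label{thm:classes}
Under the equivalent conditions of Theorem \ref{thm:parity} there is a canonical class $[\gamma]\in H^1(M/\G;\RR)$. If it vanishes, there is a class $[\Omega]\in H^2(M/\G;\RR)$, canonical up to a non-zero factor. Both vanish if and only if $\pi_\G$ comes from a multiplicative cosymplectic structure on $\G$.
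\end{thm}

These classes are multiplicative counterparts of the foliated classes of Guillemin, Miranda and Pires \cite{GMP}; see \cite{MN} for a version for compact group actions.

Section \ref{sec:structure} collects the facts we need about multiplicative forms and proves Theorem \ref{thm:structure}. Section \ref{sec:proper} treats proper groupoids and contains the proofs of Theorems \ref{thm:compact}, \ref{thm:sharp} and \ref{thm:criterion}. Section \ref{sec:Poisson} is devoted to Theorems \ref{thm:parity} and \ref{thm:classes}. Manifolds are second countable. Spaces of arrows may be non-Hausdorff, except for proper (in particular, compact) groupoids. We write $\Ss^1=\RR/\Zz$, with coordinate $\theta$, and we refer to \cite{Mac} for background on Poisson groupoids.

\section{The structure of cosymplectic groupoids}\label{sec:structure}

\subsection{Background on multiplicative forms}

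The structure maps of $\G$ are denoted by $\s,\t,\m,\inv,\eps$, and its Lie algebroid by $A=\ker\d\s|_M$, with anchor $\rho$. The isotropy group at $x$ is $\G_x$, with Lie algebra $\gg_x$. We write $\delta$ for the simplicial differential of the nerve $\G^{(\bullet)}$. A form $\eta$ on $\G$ is multiplicative if
\[ \delta\eta=\pr_1^*\eta-\m^*\eta+\pr_2^*\eta=0, \]
and then $\eps^*\eta=0$ and $\inv^*\eta=-\eta$. A form $\be$ on $M$ is \emph{basic} if $\s^*\be=\t^*\be$. We use the same word and the same letter for this common pullback. The product of a basic form and a multiplicative form is multiplicative.

A \emph{bi-invariant} vector field is a right-invariant vector field $E=\der e$ with $\rho(e)=0$ and $\Ad_g e_{\s(g)}=e_{\t(g)}$. Its flow is
\[ \varphi^r(g)=\exp(re_{\t(g)})\,g=g\exp(re_{\s(g)}). \]
In the tangent groupoid one has $\der a_g=a\cdot 0_g$ and $v=\d\eps\,\d\t(v)\cdot v$. Hence, for a multiplicative form $\eta$,
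\begin{equation}\label{eq:IM}
 i_{\der a}\eta=\t^*\eps^*i_{\der a}\eta,\qquad a\in\Gamma(A).
\end{equation}
Since also $E_g=0_g\cdot e$, the same formula holds for $E$ with $\s$ in place of $\t$. Therefore
\begin{equation}\label{eq:basic}
 i_E\eta\ \text{ is basic.}
\end{equation}

We will use three facts about a proper groupoid $\G$.
\begin{enumerate}[(P1)]
\item For $k\ge1$, a smooth function $v$ on $\G^{(k)}$ with $\delta v=0$ is of the form $\delta h$ with $h$ smooth \cite{Cr}.
\item Through each $x\in M$ there is a submanifold $S$, transverse to the orbits and of dimension complementary to the orbit $O_x$, with an isomorphism $\G|_S\cong\G_x\ltimes V$ which is the identity on $\G_x$. Here $V$ is an invariant neighborhood of $0$ in the normal representation $N_x=T_xM/T_xO_x$ \cite{Zu,CS}.
\item Invariant open covers of $M$ admit invariant partitions of unity \cite{CM}, and basic forms compute $H^\bullet(M/\G;\RR)$ \cite{PPT}.
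\end{enumerate}
The next lemma is the rescaling argument used in \cite[\S4.3]{FI}.

\begin{lem}\label{lem:line}
A representation of a proper, source connected groupoid on a trivial real line bundle has a nowhere vanishing invariant section.
\end{lem}

\begin{proof}
Take a nowhere vanishing section $e$ and write $g\cdot e_{\s(g)}=c(g)e_{\t(g)}$. Then $c>0$ because $\G$ is connected. By (P1), $\log c=\t^*f-\s^*f$, and $\exp(f)\,e$ is invariant.
\end{proof}

From now on $\dim\G=2n+1$. For a multiplicative 2-form $\omega$, closed or not, \eqref{eq:IM} defines $\mu:A\to T^*M$ by $i_{\der a}\omega=\t^*\mu(a)$.

\begin{lem}\label{lem:kernel}
The form $\omega$ has rank $2n$ at the units if and only if $\mu$ is onto. In that case:
\begin{enumerate}[(i)]
\item $\ker\mu\subset\ker\rho$, and $\ker\omega$ is the line field obtained from $\ker\mu$ by right translations, and also by left translations;
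\item all orbits of $\G$ have even dimension;
\item if $\G$ is proper, orientable and source connected, then $\ker\omega$ is spanned by a bi-invariant vector field.
\end{enumerate}
\end{lem}

\begin{proof}
The bundle $A$ has rank $n+1$ and $\ker\mu\subset\ker\omega$. So if $\omega$ has rank $2n$ at the units, $\mu$ is onto. Conversely, let $\mu$ be onto and $v\in\ker\omega$. Then $\langle\mu(a),\d\t(v)\rangle=0$ for all $a$, so $\d\t(v)=0$. Applying this to $\d\inv(v)\in\ker\omega$ gives $\d\s(v)=0$. Thus $v$ is the right translate of some $a\in\ker\rho$ with $\mu(a)=0$. All right translates of $\ker\mu$ lie in $\ker\omega$, and inversion exchanges right and left translates. This proves the converse and (i).

For (ii), the skew form $\omega(a,a')=\langle\mu(a),\rho(a')\rangle$ on $A_x$ has kernel $\ker\rho_x$, so $\rho_x$ has even rank. For (iii), $\ker\mu$ is $\Ad$-invariant by (i). It is trivial because $T\G|_M\cong TM\oplus T^*M\oplus\ker\mu$ is orientable. Now apply Lemma \ref{lem:line}.
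\end{proof}

Any pair $(\omega,\al)$ with $\al\wedge\omega^n$ nowhere zero determines a vector field $E$ and a bivector field $\pi$ by
\[ i_E\omega=0,\quad\al(E)=1,\qquad\pi^\sharp(\al)=0,\quad\pi^\sharp(i_v\omega)=v\quad(v\in\ker\al). \]
The bivector is Poisson if and only if $\ker\al$ is involutive and $\d\omega$ vanishes on it. If $\omega$ and $\al$ are multiplicative, then $E$ is bi-invariant by Lemma \ref{lem:kernel}(i), because translations preserve the value of $\al$.

\begin{lem}\label{lem:bivector}
Assume that $\al$ is multiplicative and $E$ is bi-invariant. Then $\omega$ is multiplicative if and only if $\pi$ is. In that case $\t$ projects $\pi$ to the bivector $\pi_M$ determined by
\begin{equation}\label{eq:base}
\pi_M^\sharp\circ\mu=\rho.
\end{equation}
\end{lem}

\begin{proof}
Fix composable arrows $g,h$. Let $\Gamma$ be the space of triples $(v_1,v_2,v_1\cdot v_2)$ of tangent vectors at $(g,h,gh)$; it has dimension $3n+2$. Let $Z$ be the space of triples of covectors with $\xi_3(v_3)=\xi_1(v_1)+\xi_2(v_2)$ on $\Gamma$; it has dimension $3n+1$. Multiplicativity of $\omega$ means $\omega^\flat\Gamma\subset Z$, and that of $\pi$ means $\pi^\sharp Z\subset\Gamma$. The hypotheses give
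\[ \Gamma=\Gamma_0\oplus\langle(E,0,E),(0,E,E)\rangle,\qquad Z=Z_0\oplus\langle(\al,\al,\al)\rangle, \]
where $\Gamma_0$ consists of the triples in $\ker\al$ and $Z_0$ of the triples in the annihilator $E^0$. Both have dimension $3n$. The two conditions become $\omega^\flat\Gamma_0\subset Z_0$ and $\pi^\sharp Z_0\subset\Gamma_0$. They are equivalent because $\omega^\flat:\ker\al\to E^0$ has inverse $\pi^\sharp$. Finally, $\pi^\sharp(\t^*\mu(a))=\der a-\al(\der a)E$, and applying $\d\t$ gives \eqref{eq:base}.
\end{proof}

In particular, $\pi_M$ does not depend on $\al$.

\subsection{Mapping tori of countable groups}

A \emph{central Lagrangian bisection} of a symplectic groupoid $(\Sigma,\omega_\Sigma)\tto M$ is a smooth map $b:M\to\Sigma$ such that
\[ b(x)\in\Sigma_x,\qquad b(\t(g))\,g=g\,b(\s(g)),\qquad b^*\omega_\Sigma=0. \]
These form an abelian group, which acts on $\Sigma$ by $bg:=b(\t(g))g$. By multiplicativity the action preserves $\omega_\Sigma$.

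\begin{defn}\label{def:triple}
A \emph{monodromy triple} $(\Sigma,P,b)$ consists of a symplectic groupoid $\Sigma$, a countable subgroup $P\subset\RR$, and a homomorphism $p\mapsto b_p$ into the central Lagrangian bisections of $\Sigma$. We require that some neighborhood $U$ of the units of $\Sigma\times\RR\tto M$ contain no arrow $(b_p(x),-p)$ with $p\neq0$.
\end{defn}

Each point of $\Sigma\times\RR$ has a neighborhood $W$ with $WW^{-1}\subset U$, and such a $W$ is disjoint from its non-trivial translates under $P$. Hence $\Sigma\times\RR\to\Sigma\times_P\RR$ is a covering of manifolds. The groupoid structure descends because the $b_p$ are central, and $(\omega_\Sigma,\d r)$ descends because it is invariant.

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Let $P_0\subset\RR$ be the group of periods of $\al$, which is countable. Integrating $\al$ from a base point in each component of $\G$, we get a map $w:\G\to\RR/P_0$ that is locally the class of a primitive of $\al$. Since $\delta\al=0$, the map $\delta w$ is locally constant on $\G^{(2)}$, so it takes countably many values. Let $P/P_0$ be the group they generate. Then $P$ is countable and
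\[ q:=w\bmod P:\ \G\to\RR/P \]
is a morphism of groupoids. The Reeb flow satisfies $q(\varphi^r(g))=q(g)+r$.

The subgroupoid $\Sigma:=q^{-1}(0)$ is a union of leaves of $\ker\al$, and it meets each foliation chart in countably many plaques. So it is an immersed submanifold, and smooth maps into $\G$ with values in $\Sigma$ are smooth into $\Sigma$. The vector field $E$ is transverse to $\Sigma$ and is killed by $\d\s$ and $\d\t$, so $\s$ and $\t$ restrict to submersions. Thus $(\Sigma,\omega|_\Sigma)$ is a symplectic groupoid. For $p\in P$, the map $b_p:=\varphi^p\circ\eps$ is a central bisection of $\Sigma$. It is Lagrangian because the flow preserves $\omega$.

As in the proof of \cite[Thm.~1.3]{FI}, consider the morphism
\[ \Phi:\Sigma\times\RR\to\G,\qquad(g,r)\mapsto\varphi^r(g). \]
It is a local diffeomorphism. It pulls $(\omega,\al)$ back to $(\omega|_\Sigma,\d r)$, since it sends $\partial_r$ to $E$ and the flow preserves both forms. The formula for $q\circ\varphi^r$ shows that $\Phi$ is onto and that its fibers are the $P$-orbits. Its kernel $\{(b_p(x),-p)\}$ is an embedded submanifold of dimension $n$, so the units are open in it. Hence $(\Sigma,P,b)$ is a monodromy triple and $\G\cong\Sigma\times_P\RR$.

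Suppose that $\G$ is source connected. Then $\G$ and $\G^{(2)}$ are connected. With a unit as base point we get $\delta w=0$, so $P=P_0$. Given $g\in\Sigma$, choose a path $c$ from the base point to $g$. Adding a loop, we may assume $\int_c\al=0$. Then
\[ u\mapsto\varphi^{-r(u)}(c(u)),\qquad r(u)=\int_0^u c^*\al, \]
is a path with the same endpoints, tangent to $\ker\al$. So $\Sigma$ is connected. Conversely, a triple with $\Sigma$ connected is recovered from $\Sigma\times_P\RR$: the groupoid $\Sigma$ is the leaf through the units, $P=\{r:\varphi^r(\Sigma)=\Sigma\}$, and $b_p=\varphi^p\circ\eps$. This proves uniqueness.

The preimage of $\Sigma\subset\G$ under $\Phi$ is $\Sigma\times P$, which gives (i). The orbit space of $E$ is clearly $\Sigma/P$. It is smooth, meaning that the projection from $\G$ is a submersion onto a manifold, if and only if $\Sigma\to\Sigma/P$ is locally injective. Indeed, in that case the local inverses are charts, whose transition maps are locally given by the $b_p$. If $U$ is a neighborhood as in (ii), then $\Sigma\to\Sigma/P$ is injective on every open set $W$ with $WW^{-1}\subset U$. Conversely, if it is injective on an open set $W\ni1_x$, then every $b_p(y)$ in $W\cap\s^{-1}(\eps^{-1}(W))$ equals $1_y$. This proves (ii).
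\end{proof}

If $\G$ is proper its isotropy groups are compact, so $P\neq0$, and (i) gives back \cite[Thm.~1.3]{FI}. The construction of $\Phi$ only used the morphism $q$, so it also proves the following.

\begin{cor}\label{cor:circle}
A cosymplectic groupoid is a symplectic mapping torus if and only if $\al$ is a constant multiple of $q^*\d\theta$ for a Lie groupoid morphism $q:\G\to\Ss^1$. One can then take $\Sigma=q^{-1}(0)$.
\end{cor}

\section{Proper cosymplectic groupoids}\label{sec:proper}

\subsection{Closed multiplicative 1-forms}

Tischler's argument perturbs a closed 1-form until its periods are rational. To run it among multiplicative forms we need the appropriate group of periods.

Consider the double complex of smooth singular chains $C_j(\G^{(k)};\Zz)$ with $j\ge0$ and $k\ge1$. We define $H_\G$ as its homology in total degree 2. A 2-cocycle of the dual complex is a pair $(u,v)$, where $u$ is a singular 1-cochain on $\G$, $v$ is an arbitrary function on $\G^{(2)}$, and
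\[ \d u=0,\qquad\delta u=\d v,\qquad\delta v=0. \]
Here $\d$ also denotes the singular coboundary. The coboundaries are the pairs $(\d w,\delta w)$, with $w$ an arbitrary function on $\G$. By the universal coefficient theorem, real cohomology classes are the same as elements of $\Hom(H_\G,\RR)$, and every element of $\Hom(H_\G,\Zz)$ comes from an integral cocycle.

The column $k=1$ gives a map $H_1(\G;\Zz)\to H_\G$, whose cokernel is a subquotient of $H_0(\G^{(2)};\Zz)$. So \emph{$H_\G$ is finitely generated when $\G$ is compact.}

A closed multiplicative 1-form $\be$ gives a cocycle $(\be,0)$, hence an element $[\be]$ of $\Hom(H_\G,\RR)$. The proof of the next result is of a kind familiar from the theory of circle bundles over stacks \cite{BX}.

\begin{prop}\label{prop:periods}
Let $\G$ be a proper Lie groupoid.
\begin{enumerate}[(i)]
\item Every element of $\Hom(H_\G,\RR)$ is the class of a closed multiplicative 1-form.
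\item The class $[\be]$ takes integer values if and only if $\be=q^*\d\theta$ for a Lie groupoid morphism $q:\G\to\Ss^1$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Represent the class by a cocycle $(u,v)$. By de Rham's theorem, after adding a coboundary we may assume that $u$ is a smooth closed 1-form. The equation $\d v=\delta u$ then says that the increments of $v$ along paths are the integrals of a smooth form, so $v$ is smooth. By (P1), $v=\delta h$ with $h$ smooth. The form $\be=u-\d h$ is closed and multiplicative, and $(\be,0)$ is cohomologous to $(u,v)$.

(ii) If $[\be]$ takes integer values, then $(\be,0)=(u,v)+(\d w,\delta w)$ with $(u,v)$ integral. Put $q=w\bmod\Zz$. The second component shows that $q$ is a morphism. The first shows that the increment of $q$ along any path is the integral of $\be$ modulo $\Zz$. So $q$ is smooth and $q^*\d\theta=\be$. Conversely, if $\be=q^*\d\theta$ and $w:\G\to\RR$ is any set-theoretic lift of $q$, then $(\be-\d w,-\delta w)$ is an integral cocycle.
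\end{proof}

\subsection{Compact cosymplectic groupoids}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
By Proposition \ref{prop:periods}(i) there are closed multiplicative 1-forms $\be_1,\dots,\be_k$ whose classes form a basis of $\Hom(H_\G,\Zz)$. Since $H_\G$ is finitely generated, they also form a basis of $\Hom(H_\G,\RR)$. So there are arbitrarily small numbers $\lambda_j$ for which
\[ \al':=\al+\lambda_1\be_1+\dots+\lambda_k\be_k \]
has a rational class. By Proposition \ref{prop:periods}(ii), $N\al'=q^*\d\theta$ for an integer $N>0$ and a morphism $q:\G\to\Ss^1$.

By compactness, $\al'(E)>0$ when the $\lambda_j$ are small. Then every form on the segment from $\al$ to $\al'$ is positive on $E$, so it defines with $\omega$ a multiplicative cosymplectic structure. By \eqref{eq:base} all these structures induce $\pi_M$. By Corollary \ref{cor:circle}, $(\G,\omega,\al')$ is a mapping torus of the compact symplectic groupoid $q^{-1}(0)$.
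\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:regular}]
The compact symplectic groupoid $\Sigma=q^{-1}(0)$ is a union of symplectic leaves of $(\G,\omega,\al')$, so it integrates $\pi_M$. Its source map is a proper submersion, hence a fiber bundle. Therefore the identity components of its source fibers form an open and closed subgroupoid, and $(M,\pi_M)$ is of compact type. Conversely, if $\Sigma$ is a compact symplectic groupoid, $\Sigma\times\Ss^1$ is a compact cosymplectic groupoid over the same Poisson manifold. Finally, $\pi_M$ has constant rank by \cite{CFM}, and $\im\rho=\im\pi_M^\sharp$ by \eqref{eq:base}.
\end{proof}

Regularity fails for compact oversymplectic groupoids of corank 1. For instance, the restriction of $T^*U(2)\tto\mathfrak u(2)^*$ to the unit sphere has orbits of dimensions 0 and 2.

\subsection{Oversymplectic groupoids and asymptotic cycles}

Let $\G$ be proper and let $E=\der e$ be bi-invariant. The closure of $\exp(\RR e_x)$ in the compact group $\G_x$ is a torus $K_x$, whose Lie algebra is canonically $H_1(K_x;\RR)$. We define $\cyc(x)$ as the image of $e_x$ under
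\[ H_1(K_x;\RR)\to H_1(\G;\RR)\to H_\G\otimes\RR. \]
A closed multiplicative 1-form $\be$ restricts to an invariant form on $K_x$. Together with \eqref{eq:IM}, this gives
\begin{equation}\label{eq:pairing}
\be(E_g)=\langle[\be],\cyc(\t(g))\rangle.
\end{equation}

For source connected groupoids, any closed 1-form can be corrected to a multiplicative one.

\begin{lem}\label{lem:correct}
Let $\G$ be proper and source connected, and let $\be\in\Omega^1(\G)$ be closed. Then $\be-\s^*\eps^*\be-\d h$ is multiplicative for some $h\in C^\infty(\G)$.
\end{lem}

\begin{proof}
Replacing $\be$ by $\be-\s^*\eps^*\be$, we may assume $\eps^*\be=0$. The submersion $\pr_1:\G^{(2)}\to\G$ has connected fibers $\t^{-1}(\s(g))$ and the section $g\mapsto(g,1_{\s(g)})$. The closed form $\delta\be$ pulls back to zero along this section. On the fiber over $g$ it equals $\be-L_g^*\be$. This form is exact, because a path from $g$ to $1_{\s(g)}$ in the source fiber gives a homotopy from $L_g:\t^{-1}(\s(g))\to\G$ to the inclusion.

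Integrating $\delta\be$ along paths in the fibers, starting from the section, we obtain a smooth function $v$ on $\G^{(2)}$. The closed form $\delta\be-\d v$ vanishes on the fibers, so it is a pullback under $\pr_1$. It vanishes along the section, so it is zero. It follows that $\delta v$ is constant on the connected manifold $\G^{(3)}$, and it vanishes on triples of units. By (P1), $v=\delta h$, and then $\delta(\be-\d h)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
A closed multiplicative 1-form $\al$ defines a cosymplectic structure with $\omega$ if and only if $\al(E)$ is nowhere zero. By \eqref{eq:pairing} and connectedness of $M$, this means that $[\al]$ or $-[\al]$ is positive on $\cyc(M)$. So (i) follows from Proposition \ref{prop:periods}(i). Part (ii) follows from Proposition \ref{prop:periods} and Corollary \ref{cor:circle}.

If $\G$ is compact, $H_\G\otimes\RR$ is finite dimensional. The map $\cyc$ is continuous by \eqref{eq:pairing} and Proposition \ref{prop:periods}(i), so $\cyc(M)$ is compact. The functionals that are positive on it form an open cone. This cone is non-empty exactly when the convex hull of $\cyc(M)$ misses $0$, and then it contains an integral point. This proves (iii).

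For (iv), let $\al=\be-\s^*\eps^*\be-\d h$ be given by Lemma \ref{lem:correct}. Its restriction to $K_x$ is invariant and cohomologous to that of $\be$. So $\al(e_x)$ is the Haar average of $\be(E)$ over $K_x$. Since $\be(E)$ never vanishes and $K_x$ is connected, this average is non-zero. Hence $\al(E)$ is nowhere zero.
\end{proof}

\subsection{Examples of proper cosymplectic groupoids}

The next two examples prove Theorem \ref{thm:sharp}.

\begin{ex}
Let $M$ be the cotangent bundle of a connected manifold with fundamental group $\Qq/\Zz$, with symplectic form $\omega_M$ and universal cover $\widetilde M$. Let $\Qq$ act on $\widetilde M$ by deck transformations and on $\RR$ by translations. Then
\[ Q=(\widetilde M\times\RR)/\Qq\to M \]
is a principal $\Ss^1$-bundle, with flat connection $\d r$ and $\pi_1(Q)=\Qq$. Its gauge groupoid $\G_1=(Q\times Q)/\Ss^1$ is proper, transitive and source connected. It is cosymplectic, with
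\[ \omega=\t^*\omega_M-\s^*\omega_M,\qquad\al=\d r_1-\d r_2. \]
The group $\pi_1(\G_1)$ is a quotient of $\Qq^2$, so $H^1(\G_1;\Zz)=0$. Hence, for any morphism $q:\G_1\to\Ss^1$, the form $q^*\d\theta$ is exact. It therefore vanishes on the isotropy circles, where it is invariant. The Reeb field of any multiplicative cosymplectic structure is tangent to these circles. By Corollary \ref{cor:circle}, no such structure makes $\G_1$ a symplectic mapping torus.
\end{ex}

\begin{ex}
On $\Tt^4$ consider the forms
\[ \omega_0=\d z_1\wedge\d z_2+\d z_3\wedge\d z_4,\qquad\kappa=(\d z_1\wedge\d z_3,\ \d z_1\wedge\d z_4). \]
Then $\omega_y=\omega_0+y\cdot\kappa$ is symplectic for every $y\in\RR^2$. Let $Q\to\Tt^4$ be a principal $\Tt^2$-bundle with a connection $\vartheta$ of curvature $\kappa$. The two components of $[\kappa]$ are independent, so loops in the fibers of $Q$ vanish in $H_1(Q;\RR)$. The gauge groupoid of $Q$ carries the multiplicative $\RR^2$-valued form $\bar\vartheta=\pr_1^*\vartheta-\pr_2^*\vartheta$.

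Put $c=(1,\sqrt2)$ and $Y=\{y\in\RR^2:\det(y,c)>0\}$. Form the product of the gauge groupoid, the group $\Tt^2$ and the identity groupoid of $Y\times\RR$:
\[ \widehat\G=\frac{Q\times Q}{\Tt^2}\times\Tt^2\times Y\times\RR\ \tto\ \Tt^4\times Y\times\RR. \]
We write its arrows as $([p,p'],\theta,y,x)$ and set $\al=c\cdot\d\theta$ and
\begin{align*}
\omega&=\t^*\omega_0-\s^*\omega_0+\d\big(y\cdot(\bar\vartheta+x\,\d\theta)\big)\\
&=\t^*\omega_y-\s^*\omega_y+\textstyle\sum_j\d y_j\wedge(\bar\vartheta_j+x\,\d\theta_j)+\d x\wedge(y\cdot\d\theta).
\end{align*}
These forms are closed and multiplicative. They define a cosymplectic structure because $y$ and $c$ are independent. They are preserved by the groupoid automorphism
\[ \psi([p,p'],\theta,y,x)=([(-\theta)\cdot p,p'],\theta,y,x+1). \]
So $\G_2=\widehat\G/\langle\psi\rangle$ is a cosymplectic groupoid. Its source map is a fiber bundle with compact connected fiber $Q\times\Tt^2$.

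Let $(\omega',\al')$ be any multiplicative cosymplectic structure on $\G_2$ inducing the same $\pi_M$, and lift it to $\widehat\G$. We claim that the periods of $\al'$ are dense, which by Corollary \ref{cor:circle} rules out a mapping torus. For $v\in\RR^2$, let $U_v$ and $V_v$ be the bi-invariant vector fields that translate $p$ and $\theta$, respectively. They satisfy $\psi_*V_v=V_v-U_v$. For integral $v$ their flows are periodic, and the orbits of $U_v$ vanish in the real homology of the source fibers. By \eqref{eq:basic}, contracting a multiplicative form with $U_v$ or $V_v$ gives a form on $Y\times\RR$. Computing periods of $\al'$ we find
\[ \al'(U_v)=0,\qquad\al'(V_v)=c'\cdot v, \]
for a constant vector $c'$.

By \eqref{eq:base}, the restriction of $\omega'$ to the source fibers is determined by $\pi_M$, so $\omega'-\omega$ restricts to zero on them. If $X$ is a constant vector field on $Y\times\RR$, Cartan's formula then shows that $i_X(\omega'-\omega)$ is closed on each source fiber. Its value on $U_v$ is constant on the fiber and is a period for integral $v$, so it is zero. Therefore
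\[ i_{U_v}\omega'=i_{U_v}\omega=-v\cdot\d y. \]
Next, for integral $v$, the form $\d i_{V_v}\omega'=\mathcal L_{V_v}\omega'$ is invariant under the flow of $V_v$ and has zero average over a period, so it vanishes. Hence $i_{V_v}\omega'=-v\cdot\d f$ for a map $f:Y\times\RR\to\RR^2$. Invariance under $\psi$ gives
\[ f(y,x+1)-f(y,x)=y+y_0 \]
for a constant vector $y_0$.

Suppose that $c'$ is not a non-zero multiple of $c$. Choose $v$ with $v\cdot c'=0$ and $v\cdot c\neq0$. Since $Y+\RR c=Y$, there is $y\in Y$ with $v\cdot(y+y_0)=0$. By Rolle's theorem, $v\cdot\partial_xf$ vanishes at some point $(y,x)$. At that point $v\cdot\d f=u\cdot\d y$ for some $u\in\RR^2$. The non-zero vector $V_v-U_u$ then lies in the kernels of both $\omega'$ and $\al'$, a contradiction. So $c'$ is a non-zero multiple of $(1,\sqrt2)$. Its components are periods of $\al'$, and the claim follows.
\end{ex}

The last example shows that Theorem \ref{thm:compact} has no counterpart for central extensions.

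\begin{ex}
Let $\Sigma=\Ss^1\times\Ss^1\tto\Ss^1$ be the trivial bundle of circles, with $\omega_\Sigma=\d x\wedge\d\theta$. Take $P=\Zz$ and $b_k(x)=(x,kx)$. Then $\G=\Sigma\times_P\RR$ is a bundle of 2-tori over $\Ss^1$ with non-trivial unipotent monodromy. The only invariant line is that of the $\theta$-circle, which is null-homologous in $\G$. Suppose that some multiplicative cosymplectic structure $(\omega',\al')$ on $\G$ had a smooth Reeb orbit space. The Reeb orbits would then be closed, so their slope in the fibers would be rational, hence locally constant. They would thus be the $\theta$-circles. This is impossible, since $\al'$ has non-zero integral over a closed Reeb orbit.
\end{ex}

\section{Poisson groupoids}\label{sec:Poisson}

In this section $(\G,\pi_\G)$ is an orientable, proper, source connected Poisson groupoid of corank 1 and dimension $2n+1$.

\subsection{The parity of the orbits}

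The map $\pi_\G^\sharp:T^*\G\to T\G$ is a groupoid morphism over its restriction $\rho_*:A^*=(TM)^0\to TM$. Since $A^*$ has rank $n+1$ and $\ker\pi_\G^\sharp$ has rank 1, the map $\rho_*$ is onto and $L:=\ker\rho_*$ is a line bundle. Dualizing the compatibility of $\pi_\G^\sharp$ with the target maps gives
\begin{equation}\label{eq:sigma}
\pi_\G^\sharp(\t^*\be)=\der{\sigma(\be)},\qquad\sigma:=-(\rho_*)^*:T^*M\to A.
\end{equation}
The map $\sigma$ is injective, its image is the annihilator of $L$, and $\rho\circ\sigma=\pi_M^\sharp$.

\begin{lem}\label{lem:alpha}
There is a multiplicative 1-form $\al$ with $\ker\al=\im\pi_\G^\sharp$. It satisfies $\ker(\al|_A)=\im\sigma$.
\end{lem}

\begin{proof}
The line bundle $\ker\pi_\G^\sharp$ is a subgroupoid of $T^*\G\tto A^*$ over $L$. The kernels of the source and target maps of $T^*\G$ consist of the covectors $\t^*\be$ and $\s^*\be$, respectively. By \eqref{eq:sigma}, and because inversion is anti-Poisson, $\pi_\G^\sharp$ is injective on both kernels. So the source and target map the line $\ker\pi^\sharp_{\G,g}$ isomorphically onto $L_{\s(g)}$ and $L_{\t(g)}$. This defines a representation of $\G$ on $L$.

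The bundle $L$ is trivial, because $T^*\G|_M\cong T^*M\oplus TM\oplus L$ is orientable. By Lemma \ref{lem:line} it has a nowhere vanishing invariant section $\nu$. Let $\al_g\in\ker\pi_{\G,g}^\sharp$ be the covector with source $\nu_{\s(g)}$. Its target is $\nu_{\t(g)}$, so $\al_{gh}=\al_g\cdot\al_h$ in $T^*\G$. This says that $\al$ is multiplicative. The last claim holds because $\al|_A=\nu$.
\end{proof}

For a symplectic groupoid, the normal representation at a point is the coadjoint representation of the isotropy group (see \cite{Zu}). The following lemma is the substitute in corank 1.

\begin{lem}\label{lem:normal}
For each $x\in M$, the map $\sigma$ restricts to a $\G_x$-equivariant injection $N_x^*\to\gg_x$.
\end{lem}

\begin{proof}
Let $\be\in N_x^*=(\im\rho_x)^0$. Since $\rho\sigma$ is skew, $\langle\be',\rho\sigma\be\rangle=-\langle\be,\rho\sigma\be'\rangle=0$ for all $\be'$. So $\sigma(\be)\in\gg_x$. For $g\in\G_x$, the definition of the normal representation reads $(\s^*\be)_g=(\t^*(g\cdot\be))_g$. Apply $\pi_\G^\sharp$ to both sides. By \eqref{eq:sigma}, the right side gives $\d R_g\,\sigma(g\cdot\be)$. As inversion is anti-Poisson, the left side gives
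\[ -\d\inv\big(\d R_{g^{-1}}\sigma(\be)\big)=\d L_g\,\sigma(\be). \]
Hence $\sigma(g\cdot\be)=\Ad_g\sigma(\be)$.
\end{proof}

\begin{prop}\label{prop:E}
The dimensions of the orbits all have the same parity. If they are even, there is a bi-invariant vector field $E$ with $\al(E)=1$.
\end{prop}

\begin{proof}
Fix $x\in M$ and a slice $S$ as in (P2). Its saturation $U$ is open. For $y\in S$, transversality gives
\[ \dim O_y=\dim O_x+\dim(\G_x\cdot y). \]
Real representations of the compact group $\G_x$ are self-dual, so Lemma \ref{lem:normal} embeds $N_x$ equivariantly in $\gg_x^*$. Thus $\G_x\cdot y$ is a coadjoint orbit and has even dimension. The parity of $\dim O_y$ is therefore constant on $U$, and hence on the connected manifold $M$.

Now suppose that the orbits have even dimension. If $\al$ vanished on $\gg_x$, then $\im\pi^\sharp_{M,x}=\rho(\ker\al|_{A_x})$ would have codimension 1 in $T_xO_x$. This is impossible, as both spaces have even dimension. So $\al|_{\gg_x}$ is a non-zero covector, and it is $\Ad$-invariant by multiplicativity. Using an invariant inner product we find $z\in\gg_x$, fixed by $\G_x$, with $\al(z)=1$.

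The group $\exp(\RR z)$ acts trivially on $\gg_x$, hence on $N_x$ by Lemma \ref{lem:normal}. So the constant section $z$ of the algebroid of $\G_x\ltimes V\cong\G|_S$ is an $\Ad$-invariant section $e$ of $\ker\rho$ over $S$. Extend it to $U$ by
\[ e_{\t(g)}:=\Ad_ge_{\s(g)},\qquad g\in\s^{-1}(S). \]
This is well defined and $\Ad$-invariant. It is smooth because $\t:\s^{-1}(S)\to U$ is a surjective submersion. The function $\al(e)$ is invariant and equals 1 at $x$. We restrict $e$ to the invariant open set where $\al(e)>0$ and divide it by $\al(e)$. An invariant partition of unity glues these local sections to an $\Ad$-invariant section of $\ker\rho$ on which $\al$ equals 1.
\end{proof}

\subsection{Deformation to a cosymplectic groupoid}

Assume that the orbits have even dimension, and take $\al$ and $E$ as above. Let $\omega$ be the extension of the leafwise symplectic form with $i_E\omega=0$. It is multiplicative by Lemma \ref{lem:bivector}. By \eqref{eq:basic}, the forms
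\[ \gamma:=-i_E\d\al,\qquad\Omega:=i_E\d\omega \]
are basic. Up to sign, they are the forms that describe the Lie bialgebroid in \cite[\S4.3]{FI}. Since $\d\al$ and $\d\omega$ vanish on $\ker\al$, we have
\begin{equation}\label{eq:structure}
\d\al=\gamma\wedge\al,\qquad\d\omega=\Omega\wedge\al.
\end{equation}
Differentiating and contracting with $E$, we obtain
\begin{equation}\label{eq:bianchi}
\d\gamma=0,\qquad\d\Omega=-\gamma\wedge\Omega.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:parity}]
The statement on parity is Proposition \ref{prop:E}, and we have just seen that (i) implies (ii). Each of (ii) and (iii) provides a multiplicative 2-form of rank $2n$, on $\G$ or on $\widetilde\G$. These groupoids have the same orbits, so (i) follows from Lemma \ref{lem:kernel}(ii).

It remains to deduce (iii) from (i). One can quote \cite[Thm.~1.7]{FI}; we give instead an explicit global form of the two-step deformation used there. Lift $\omega$, $\al$ and $E$ to $\widetilde\G$. By \eqref{eq:structure}, $\al$ is closed on the source fibers. So $\al|_A$ is a Lie algebroid cocycle, and it integrates to a morphism $\tau:\widetilde\G\to\RR$ with $\d\tau=\al$ on the source fibers. The form $\eta=\al-\d\tau+\tau\gamma$ vanishes on these fibers and satisfies $\d\eta=\gamma\wedge\eta$. It is therefore a pullback under $\s$. As $\eps^*\eta=0$, we get
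\[ \al=\d\tau-\tau\gamma. \]
With \eqref{eq:bianchi} this gives $\d(\tau\Omega)=\Omega\wedge\al=\d\omega$. For $u,v\in[0,1]$ define the multiplicative forms
\[ \al_u=\d\tau-u\,\tau\gamma,\qquad\omega_v=\omega-(1-v)\,\tau\Omega. \]
Since $\Omega$ is basic, all the $\omega_v$ have the same map $\mu$. By Lemma \ref{lem:kernel} their kernel is spanned by $E$, and $\al_u(E)=1$. By Lemma \ref{lem:bivector}, each pair $(\omega_v,\al_u)$ defines a multiplicative bivector of corank 1 inducing $\pi_M$. Moreover,
\[ \d\al_u=u\,\gamma\wedge\al_u,\qquad\d\omega_v=v\,\Omega\wedge\al_1, \]
so this bivector is Poisson when $u=1$ or $v=0$. Move $(u,v)$ from $(1,1)$ to $(1,0)$ and then to $(0,0)$. This path starts at the lift of $\pi_\G$ and ends at a pair of closed forms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classes}]
By (P3) we may work in the cohomology of basic forms. Consider all multiplicative pairs $(\omega,\al)$ that define $\pi_\G$. For each of them $E$ is bi-invariant, so $\gamma$ and $\Omega$ are defined.

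The basic form $\gamma$ is determined by $\al$ through \eqref{eq:structure}. By \eqref{eq:basic}, the possible 1-forms are exactly the multiples $f\al$ with $f$ basic and nowhere zero. Such a change replaces $\gamma$ by $\gamma+\d\log|f|$. So $[\gamma]$ is well defined, and it vanishes if and only if $\al$ can be chosen closed. A closed $\al$ is unique up to a constant factor.

Fix a closed $\al$. The possible 2-forms are exactly the forms $\omega'=\omega+\be\wedge\al$ with $\be$ a basic 1-form. Indeed, these are multiplicative extensions of the leafwise symplectic form, and any multiplicative extension $\omega'$ has this form with $\be=-i_E\omega'$, which is basic by \eqref{eq:basic}. Such a change replaces $\Omega$ by $\Omega+\d\be$. So $[\Omega]$ depends only on $\al$, and it vanishes if and only if $\omega$ can be chosen closed.
\end{proof}

\subsection{Examples of compact Poisson groupoids}

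\begin{ex}
Let $\G$ be the product of the pair groupoid of $\Ss^1$, with coordinates $(x,y)$, and the group $\Ss^1$. The bivector
\[ \pi_\G=(\partial_x+\partial_y)\wedge\partial_\theta \]
is the product of a multiplicative vector field and a bi-invariant one. It is a multiplicative Poisson structure of corank 1, and the only orbit has dimension 1. So the odd case of Theorem \ref{thm:parity} occurs. Here $\al=\d x-\d y$ is multiplicative, but every bi-invariant vector field is tangent to the symplectic leaves. Thus the implication (ii)$\Rightarrow$(i) in \cite[Prop.~4.5]{FI} needs an extra hypothesis. This does not affect \cite[Thm.~1.7]{FI}.
\end{ex}

\begin{ex}
Let $B\in SL(2,\Zz)$ have eigenvalues $\lambda^{\pm1}$ with $\lambda>1$, and let $\eta_\pm$ be non-zero constant 1-forms on $\Tt^2$ with $B^*\eta_\pm=\lambda^{\pm1}\eta_\pm$. Let $\G\tto\Ss^1$ be the bundle of tori obtained from $\RR\times\Tt^2$ by identifying $(x,\theta)$ with $(x+1,B\theta)$. The multiplicative forms
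\[ \al=\lambda^{-x}\eta_+,\qquad\omega=\lambda^x\,\d x\wedge\eta_- \]
descend to $\G$. They satisfy $\d\omega=0$ and $\d\al=\gamma\wedge\al$, with $\gamma=-(\log\lambda)\,\d x$. So they define a compact Poisson groupoid of corank 1 whose orbits are points, and $[\gamma]\neq0$.

No non-zero class in $H^1(\Tt^2;\RR)$ is fixed by $B$. Hence every closed multiplicative 1-form on $\G$ vanishes on the fibers, and $\G$ has no multiplicative cosymplectic structure at all. The cover in Theorem \ref{thm:parity}(iii) is therefore necessary.
\end{ex}

\begin{ex}
Let $\G\tto\Tt^2$ be the bundle of 3-tori obtained from $\RR\times\Ss^1\times\Tt^3$ by identifying $(x,y,\theta_1,\theta_2,\theta_3)$ with $(x+1,y,\theta_1,\theta_2+\theta_3,\theta_3)$. The multiplicative forms
\[ \al=\d\theta_3,\qquad\omega=\d x\wedge\d\theta_1+\d y\wedge(\d\theta_2-x\,\d\theta_3) \]
descend to $\G$. They define a Poisson groupoid with $\gamma=0$ and $\Omega=-\d x\wedge\d y$. So the second obstruction in Theorem \ref{thm:classes} occurs as well.
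\end{ex}

\begin{thebibliography}{99}

\bibitem{BX} K.~Behrend and P.~Xu, \emph{Differentiable stacks and gerbes}, J. Symplectic Geom. \textbf{9} (2011), 285--341.

\bibitem{BCWZ} H.~Bursztyn, M.~Crainic, A.~Weinstein and C.~Zhu, \emph{Integration of twisted Dirac brackets}, Duke Math. J. \textbf{123} (2004), 549--607.

\bibitem{Cr} M.~Crainic, \emph{Differentiable and algebroid cohomology, van Est isomorphisms, and characteristic classes}, Comment. Math. Helv. \textbf{78} (2003), 681--721.

\bibitem{CFM} M.~Crainic, R.~L.~Fernandes and D.~Mart\'inez Torres, \emph{Poisson manifolds of compact types}, with an appendix by J.~Mundinger, arXiv:2504.06447.

\bibitem{CM} M.~Crainic and J.~N.~Mestre, \emph{Orbispaces as differentiable stratified spaces}, Lett. Math. Phys. \textbf{108} (2018), 805--859.

\bibitem{CS} M.~Crainic and I.~Struchiner, \emph{On the linearization theorem for proper Lie groupoids}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013), 723--746.

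\bibitem{DW} S.~A.~Djiba and A.~Wade, \emph{On cosymplectic groupoids}, C. R. Math. Acad. Sci. Paris \textbf{353} (2015), 859--863.

\bibitem{FI} R.~L.~Fernandes and D.~Iglesias Ponte, \emph{Cosymplectic groupoids}, arXiv:2304.06163. Numbering refers to the arXiv version.

\bibitem{GMP} V.~Guillemin, E.~Miranda and A.~R.~Pires, \emph{Codimension one symplectic foliations and regular Poisson structures}, Bull. Braz. Math. Soc. \textbf{42} (2011), 607--623.

\bibitem{Li} H.~Li, \emph{Topology of co-symplectic/co-K\"ahler manifolds}, Asian J. Math. \textbf{12} (2008), 527--543.

\bibitem{LM} D.~L\'opez Garcia and N.~Martinez Alba, \emph{Reduction of cosymplectic groupoids by cosymplectic moment maps}, arXiv:2403.03178.

\bibitem{Mac} K.~C.~H.~Mackenzie, \emph{General theory of Lie groupoids and Lie algebroids}, London Math. Soc. Lecture Note Ser. 213, Cambridge University Press, 2005.

\bibitem{MN} E.~Miranda and P.~Nicol\'as, \emph{Equivariant cosymplectic geometry}, arXiv:2607.05211.

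\bibitem{PPT} M.~J.~Pflaum, H.~Posthuma and X.~Tang, \emph{Geometry of orbit spaces of proper Lie groupoids}, J. Reine Angew. Math. \textbf{694} (2014), 49--84.

\bibitem{Sc} S.~Schwartzman, \emph{Asymptotic cycles}, Ann. of Math. \textbf{66} (1957), 270--284.

\bibitem{Ti} D.~Tischler, \emph{On fibering certain foliated manifolds over $S^1$}, Topology \textbf{9} (1970), 153--154.

\bibitem{Yo} S.~Yonehara, \emph{Mikami--Weinstein type theorem for cosymplectic groupoid actions}, arXiv:2410.05846.

\bibitem{Zu} N.~T.~Zung, \emph{Proper groupoids and momentum maps: linearization, affinity, and convexity}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{39} (2006), 841--869.

\end{thebibliography}

\end{document}
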